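\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Mgn}{\overline{\mc{M}}_{g,n}}
\newcommand{\del}{\partial}
\newcommand{\bez}{\mathfrak{b}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

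\title[Noncommutative KP for Hurwitz-type CohFTs]{Noncommutative KP hierarchy for Hurwitz-type cohomological field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kramer proved that the generating function of a Hurwitz-type cohomological field theory solves the KP hierarchy after a linear change of variables. We extend this solution along all flows of the KP hierarchy over the Moyal algebra, and prove that the extension again generates intersection numbers. They belong to a partial cohomological field theory, obtained by placing the original theory at the vertices of a graph sum modelled on Pixton's formula. The result applies to all rational spectral curves with simple ramification, and gives noncommutative versions of the theorems on single Hodge, triple Hodge and higher spin integrals. The same graph sum, applied to families of KP tau-functions, produces every formal solution of the noncommutative hierarchy exactly once.
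\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Witten--Kontsevich theorem \cite{Wit91,Kon92}, integrals of $\psi$-classes over the moduli spaces $\Mgn$ are governed by the KdV hierarchy. We are concerned with two extensions of this theorem.

The first inserts a cohomological field theory (CohFT) and replaces KdV by the Kadomtsev--Petviashvili (KP) hierarchy. Kazarian \cite{Kaz09} showed that integrals of the Hodge class $\Lambda(s)=\sum_i\lambda_is^i$ solve KP after a linear change of variables, and Alexandrov \cite{Ale21} did so for triple Hodge classes with the Calabi--Yau condition. Kramer \cite{Kra23} proved the corresponding statement, in arbitrary rank, for the CohFTs attached to two large families of hypergeometric tau-functions. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS26,ABDKS24} then showed that topological recursion on any rational spectral curve is KP integrable, which removes the restriction to these families. Reduced and multi-component versions appear in \cite{GJZ23,CLS26}.

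The second extension inserts Pixton's class \cite{JPPZ17}, a sum over stable graphs that depends on an integer at each marked point and has the double ramification cycle as its part of degree $g$. Buryak and Rossi \cite{BR21b} conjectured that the resulting series solves the KdV hierarchy with the ordinary product replaced by a Moyal product. Building on \cite{BR21a}, they reduced this to the equivalence of the double ramification and Dubrovin--Zhang hierarchies, which was later established in \cite{BLS24,BSS24}.

\subsection*{Results of this paper}
We prove a common generalisation of these two extensions. The KP hierarchy over the Moyal algebra has commuting flows $t_{n,a}$, indexed by an order $n\geq0$ and a Fourier mode $a\in\Z$. The solution in Kramer's theorem is a function of the times $t_{n,0}$, and it extends uniquely along the other flows. Theorem~\ref{main} identifies this extension. Its potential is the generating function of an explicit partial CohFT $\Omega^\mu$, after a change of variables that differs from Kramer's by one term. Here $\mu$ is the Moyal parameter. The commutative theorems of \cite{Kra23,ABDKS26} are the zero-mode part of the statement, and they are an input to our proof.

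For the trivial CohFT, $\Omega^\mu$ is Pixton's class. The flows $t_{n,0}$ then recover the conjecture of Buryak and Rossi, by an argument that does not use the double ramification hierarchy. To our knowledge the other cases are new. They include the noncommutative KdV hierarchy for the twisted Pixton classes, the noncommutative Gelfand--Dickey hierarchies for a deformation of Witten's class, and noncommutative versions of the theorems of Kazarian and Alexandrov.

Behind this is a statement about arbitrary tau-functions, which has a converse. By Theorem~\ref{transform}, a graph sum of Pixton's type is a bijection from families of KP tau-functions, depending on the Fourier variable, to formal solutions of the noncommutative hierarchy. For Moyal products among the KP times themselves, commutative and noncommutative solutions were related by deformation equations in \cite{DM04}.

The proof sews $r$ tau-functions into a cyclic cover of the line, which gives a solution of the discrete KP hierarchy. For non-negative modes and large $r$, this hierarchy can be written with structure constants polynomial in $r$, and at $r=0$ it becomes noncommutative KP. The idea of setting $r=0$ in a formula for $r$-th roots is taken from \cite{JPPZ17}.

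\subsection*{Open questions}
Our classes are defined by graph sums. We have a geometric description in the single Hodge case (Remark~\ref{chiodo}), but none for the deformation of Witten's class. The parameter $\mu$ is formal throughout. Our Moyal product always pairs the Fourier variable with the first KP time, and we do not know an intersection-theoretic formula when a higher time is used instead.

\subsection*{Outline of the paper}
Section~\ref{prereq} collects what we need on the two hierarchies and on CohFTs, defines $\Omega^\mu$, and states the main theorem. In Sections~\ref{sec:transform}--\ref{sec:limit} we treat arbitrary tau-functions. The main theorem is deduced in Section~\ref{sec:numbers}, and Sections~\ref{sec:witten} and~\ref{sec:hodge} make it explicit in examples.

\subsection*{Notation}
We put $\mc{S}(z)=(e^{z/2}-e^{-z/2})/z$. The expansion coordinate of \cite{Kra23} is $z$, and $k=1/z$. The ring $\kk$ is a commutative $\C[\mu]$-algebra in which $\mu$ is nilpotent. Statements over $\C\llbracket\hbar,\mu\rrbracket$ are understood modulo every power of the ideal $(\hbar,\mu)$.

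\section{Prerequisites on KP hierarchies and cohomological field theories}\label{prereq}

\subsection{The KP hierarchy}

Let $t=(t_1,t_2,\dotsc)$, $q_n=nt_n$ and $\del=\del/\del t_1$. To a one-form $\omega=\sum_{n\geq1}\omega_nk^{n-1}dk$ we attach the derivation
\[
\del_\omega=\sum_{n\geq1}\omega_n\frac{\del}{\del q_n},\qquad\text{so that}\qquad\del_{d(k^n)}=\frac{\del}{\del t_n}.
\]
A form in two variables $k,k'$ similarly gives a second-order operator. Put
\[
X^\pm(k)\tau(t)=e^{\pm\sum t_nk^n}\,\tau\big(\{t_n\mp k^{-n}/n\}\big).
\]
A series $\tau$ is a \emph{tau-function} if it satisfies the Hirota identity: the coefficient of $k^{-1}$ in $X^+(k)\tau(t)\cdot X^-(k)\tau(t')$ vanishes. Its \emph{symbol} and \emph{dressing operator} are
\[
\sigma_\tau(t;k)=\frac{\tau(\{t_n-k^{-n}/n\})}{\tau(t)}=\sum_{j\geq0}\sigma_{\tau,j}k^{-j},\qquad S_\tau=\sum_{j\geq0}\sigma_{\tau,j}\del^{-j}.
\]
The next two results are classical, and hold over any commutative $\C$-algebra.

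\begin{theorem}[\cite{Sat81}; see also \cite{MJD,NZ16}]\label{sato}
Tau-functions with $\tau(0)=1$ are freely parametrised by each of the following, through maps that are coefficientwise polynomial in both directions:
\begin{enumerate}
\item the coefficients $c_\lambda$ of the hook Schur functions in $\tau$;
\item the restriction of $\sigma_\tau$ to $t_2=t_3=\dotsb=0$, which is an arbitrary series $1+O(k^{-1})$ in $t_1$ and $k^{-1}$.
\end{enumerate}
If only finitely many $c_\lambda$ are non-zero, then $\tau$ is a polynomial. If all vanish, then $\tau=1$.
\end{theorem}

\begin{theorem}[Discrete KP, \cite{UT84,AvM99}]\label{discrete}
Let $(\tau_p)_{p\in\Z}$ be invertible series such that, for all $p\geq p'$, the coefficient of $\kappa^{-1}$ in $\kappa^{p-p'}X^+(\kappa)\tau_p(t)\cdot X^-(\kappa)\tau_{p'}(t')$ vanishes. Let $Z$ be the shift $p\mapsto p+1$, and $\tilde S=\sum_j\sigma_{\tau_p,j}Z^{-j}$. Then, for $m\geq1$,
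\[
\frac{\del\tilde S}{\del t_m}=-(\tilde SZ^m\tilde S^{-1})_-\tilde S,\qquad
\frac{\del}{\del t_m}\log\frac{\tau_{p+1}}{\tau_p}=[Z^0]\,\tilde SZ^m\tilde S^{-1},
\]
where the subscript $-$ keeps the negative powers of $Z$.
\end{theorem}

\subsection{Cohomological field theories of rational spectral curves}

A CohFT on a space $V$ with copairing $\eta^\dagger\in V\otimes V$ is a collection of $\mathfrak{S}_n$-equivariant maps $\Omega_{g,n}\colon V^{\otimes n}\to H^*(\Mgn)$ whose pullbacks along the gluing maps are given by inserting $\eta^\dagger$ at the node. For a \emph{partial} CohFT \cite{LRZ15}, this is required only at separating nodes. We impose no unit axiom in either case, and allow coefficients in $\C\llbracket\mu\rrbracket$. Given a basis $e_j$ of $V$, the generating function is
\[
G_\Omega(T)=\sum_{\substack{g\geq0,\ n\geq1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\sum_{j_i,d_i}\int_{\Mgn}\Omega_{g,n}(e_{j_1}\otimes\dotsb\otimes e_{j_n})\prod_{i=1}^n\psi_i^{d_i}T^{j_i}_{d_i}.
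\]

Fix a rational one-form $dx$ with a pole at $z=0$. Write
\[
dx=x'(k)\,dk=\frac{A(k)}{B(k)}\,dk,\qquad N=\deg A,
\]
with $A$ and $B$ coprime. The condition at $z=0$ means that $\deg B\leq N+1$. Let $R$ be the set of zeroes of $A$, and let $\Res_R$ denote the sum of the residues at $R$. Put
\[
V^*=\{f/A: f\in\C[k],\ \deg f<N\},\qquad\eta^\dagger(\xi,\tilde\xi)=-\Res_R\xi\tilde\xi\,dx.
\]
Choose a basis $\xi^j$ of $V^*$, with dual basis $e_j$. The functions $\xi^j_d=(d/dx)^d\xi^j$ have poles only in $R$ and vanish at $z=0$. The change of variables of \cite{Kaz09,Kra23} is
\begin{equation}\label{Tq}
T^j_d(q)=\sum_{n\geq1}q_n\,[z^n]\xi^j_d.
\end{equation}

\begin{definition}
A CohFT $\Omega$ on $(V,\eta^\dagger)$ is \emph{KP integrable} if $\exp G_\Omega(T(q))$ is a tau-function.
\end{definition}

The correspondence of \cite{Eyn14,DOSS14} attaches a CohFT on $(V,\eta^\dagger)$ to the spectral curve $(\mathbb{P}^1,dx,dy)$ with its standard bidifferential. The sign in $\eta^\dagger$ reflects the convention $\xi_{d+1}=d\xi_d/dx$: at a simple zero where $x=\mathrm{const}-\zeta^2/2$, the function $\xi=\zeta^{-1}+O(1)$ has norm one.

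\begin{theorem}[\cite{Kra23,ABDKS26}]\label{known}
If the zeroes of $dx$ are simple, and $dy$ is regular and non-zero at them, then this CohFT is KP integrable.
\end{theorem}

For the curves of the two Hurwitz-type families this is the main theorem of \cite{Kra23}. The general case follows from \cite[Theorem 1.1]{ABDKS26}.

\subsection{The noncommutative KP hierarchy}

KP hierarchies with coefficients in an associative algebra are well studied, see e.g.\ \cite{EGR97,DM04}. We use the algebra of \cite{BR21a}. Take times $t_{n,a}$ with $n\geq0$ and $a\in\Z$, and call $a$ the \emph{mode}. We identify $t_{n,0}=t_n$, so $\del=\del/\del t_{1,0}$. Let $\mc{A}$ consist of the expressions $\sum_af_aY^a$, where the $f_a$ are power series in the times over $\kk$ and each monomial occurs in finitely many $f_a$. The product is determined by
\[
Yf=(e^{\mu\del}f)\,Y.
\]
If we write $Y^{a/2}fY^{a/2}=(e^{\mu a\del/2}f)Y^a$ and identify this element with $fe^{ay}$, the product becomes the Moyal product
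\[
f\star g=f\exp\Big(\tfrac\mu2\big(\overleftarrow{\del_y}\overrightarrow{\del}-\overleftarrow{\del}\overrightarrow{\del_y}\big)\Big)g.
\]
For a pseudo-differential operator over $\mc{A}$, the subscript $-$ keeps the negative powers of $\del$, and $\res$ is the coefficient of $Y^0\del^{-1}$.

\begin{definition}
A \emph{solution of the noncommutative KP hierarchy} is an operator $S=1+\sum_{j\geq1}s_j\del^{-j}$, with $s_j\in\mc{A}$, such that for all $n\geq0$ and $a\in\Z$
\begin{equation}\label{ncsato}
\frac{\del S}{\del t_{n,a}}=-\big(SY^a\del^nS^{-1}\big)_-S.
\end{equation}
A series $G$ in the times is a \emph{potential} of $S$ if, for all $n$ and $a$,
\begin{equation}\label{nctau}
\mc{S}(\mu\del)\,\del\,\frac{\del G}{\del t_{n,a}}=\res\big(SY^a\del^nS^{-1}\big).
\end{equation}
\end{definition}

For $\mu=0$ and $a=0$, these are the usual equations for $S_\tau$ and $\log\tau$. In general $L=S\del S^{-1}$ satisfies $\del L/\del t_n=[(L^n)_+,L]$. The flows $t_2$ and $t_3$ give the noncommutative KP equation for $\varphi=-s_1$:
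\begin{equation}\label{nckp}
3\varphi_{22}-4\varphi_{13}+\varphi_{1111}+6(\varphi_1\varphi_1)_1-6[\varphi_1,\varphi_2]=0,
\end{equation}
where a subscript $n$ denotes $\del/\del t_n$.

\subsection{Pixton's weightings and the main theorem}

Let $\Gamma$ be a finite connected graph with oriented edges, and let $b=(b_v)$ be integers at its vertices with sum zero. A \emph{weighting modulo $r$} assigns $w_e\in\{0,\dotsc,r-1\}$ to each edge so that, at each vertex,
\[
b_v+\sum_{e\text{ out of }v}w_e-\sum_{e\text{ into }v}w_e\equiv0\pmod r.
\]
Let $\bar w_e\in\{0,\dotsc,r-1\}$ be the residue of $-w_e$. For a polynomial $f$ in the $w_e$ and $\bar w_e$, put
\[
\langle f\rangle^r_{\Gamma,b}=r^{-h^1(\Gamma)}\sum_wf.
\]
Pixton proved that this is a polynomial in $r$ for large $r$ \cite[Appendix A]{JPPZ17}. We denote its value at $r=0$ by $\langle f\rangle_{\Gamma,b}$, and set $\langle f\rangle_{\Gamma,b}=0$ if $\sum b_v\neq0$. Note that $\langle1\rangle_{\Gamma,b}=1$ when $\sum b_v=0$. If $f$ also depends polynomially on $r$, the value at $r=0$ is $\langle f|_{r=0}\rangle_{\Gamma,b}$.

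The next lemma underlies the polynomiality of the double ramification cycle \cite{Pix23,Spe24}. We include a proof of the form we need.

\begin{lemma}\label{poly}
If $f$ is a polynomial in the $w_e$, then $\langle f\rangle_{\Gamma,b}$ is a polynomial function on the lattice $\sum b_v=0$.
\end{lemma}

\begin{proof}
We use induction on $\deg f$, for all graphs at once. Let $e$ run from $v$ to $v'\neq v$, and put $b'=b-1_v+1_{v'}$. Adding one to $w_e$ modulo $r$ is a bijection from the weightings for $b$ to those for $b'$. Hence
\[
\langle f\rangle^r_{\Gamma,b'}=\langle f(w+1_e)\rangle^r_{\Gamma,b}-r^{-h^1(\Gamma)}\sum\big(f|_{w_e=r}-f|_{w_e=0}\big),
\]
where the sum is over the weightings of $(\Gamma\setminus e,b')$. The summand is divisible by $r$. If $e$ is a bridge, the last term therefore vanishes at $r=0$. Otherwise $h^1(\Gamma\setminus e)=h^1(\Gamma)-1$, and the term subtracted at $r=0$ is $\langle\del_{w_e}f|_{w_e=0}\rangle_{\Gamma\setminus e,b'}$. In both cases $\langle f\rangle_{\Gamma,b'}-\langle f\rangle_{\Gamma,b}$ is polynomial in $b$ by induction. The edges of a spanning tree give a basis of the lattice, so $\langle f\rangle_{\Gamma,b}$ is polynomial.
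\end{proof}

The edges of our graphs will carry the form
\begin{equation}\label{edge}
\mc{E}_\alpha=-\frac{\del}{\del k}\bigg(\frac{e^{\alpha k}e^{-\alpha k'}-1}{k-k'}\bigg)dk\otimes dk'=-\int_0^\alpha\beta\,\big(e^{\beta k}dk\otimes e^{-\beta k'}dk'\big)\,d\beta
\end{equation}
at $\alpha=\mu w_e$, with $k$ at the source of $e$ and $k'$ at its target. The orientation of such an edge does not affect $\langle\,\cdot\,\rangle_{\Gamma,b}$. Indeed, reversing it replaces $\mc{E}_{\mu w}$ by $\mc{E}_{-\mu\bar w}$. As $\mc{E}_\alpha=O(\alpha^2)$, the difference is $(w+\bar w)U(w,\bar w)$ with $U(0,0)=0$, and this equals $rU(w,\bar w)$ on every weighting.

A rational one-form $\omega$ without poles in $R$ defines an insertion
\[
\iota(\omega)=\sum_{j,d}\Big(\Res_R\xi^j_d\,\omega\Big)e_j\psi^d\in V\llbracket\psi\rrbracket.
\]
We extend $\iota$ to power series in $\mu$ coefficientwise. Put
\[
H=\Big\{\frac{f\,dk}{B}:\deg f<\max(N,\deg B)\Big\},\qquad\bez=-\frac{x'(k)-x'(k')}{k-k'}\,dk\otimes dk'\in H\otimes H.
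\]
The tensor $\bez$ is non-degenerate, because up to sign its numerator is the Bezoutian of the coprime polynomials $A$ and $B$. The forms $f\,dk/B$ with $\deg f<N$ are dual to $V^*$ under $\Res_R$; let $\omega_j$ be their basis dual to $\xi^j$. The $\omega_j$ span $H$ if the pole of $dx$ at $z=0$ is multiple. If it is simple, $H$ has the additional basis element $dx$.

\begin{definition}\label{twist}
Fix an integer $\ell$. For $\theta_1,\dotsc,\theta_n\in H$ and $a_1,\dotsc,a_n\in\Z$, define
\[
\Omega^\mu_{g,n}\big((\theta_i,a_i)_{i=1}^n\big)=\sum_\Gamma\frac{(\mathrm{gl}_\Gamma)_*}{|\Aut\Gamma|}\bigg\langle\Big(\bigotimes_v\Omega_{g(v),n(v)}\Big)\Big(\bigotimes_{i=1}^n\iota(e^{\mu a_ik}\theta_i)\otimes\bigotimes_e(\iota\otimes\iota)\mc{E}_{\mu w_e}\Big)\bigg\rangle_{\Gamma,b}.
\]
The sum is over stable graphs of genus $g$ with $n$ legs, $\mathrm{gl}_\Gamma$ is the gluing map, each $\psi$ is the class at its own half-edge, and $b_v=\sum_{i\text{ at }v}a_i-\ell(2g(v)-2+n(v))$. We write $G_{\Omega^\mu}$ for the generating function in which $T^{j,a}_d$ marks the insertion $(\omega_j,a)\psi^d$.
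\end{definition}

These classes vanish unless $\sum a_i=\ell(2g-2+n)$. As in \cite{Kra23}, expand $(z\,dx/dz)^{-1}=\sum_{l\geq0}\mc{T}_lz^l$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $\Omega$ be a KP integrable CohFT, for instance one of those in Theorem~\ref{known}, and let $\ell\in\Z$. Put $q_{0,a}=0$ and $q_{n,a}=nt_{n,a}+\mu a\,t_{n-1,a}$ for $n\geq1$, and define
\begin{equation}\label{ncTq}
T^{j,a}_0=\sum_{n\geq1}q_{n,a}[z^n]\xi^j,\qquad
T^{j,a}_{d+1}=\sum_{m\geq1}\sum_{l\geq0}\mc{T}_l\big(m\,q_{m+l,a}+\mu a\,q_{m+l-1,a}\big)\frac{\del T^{j,a}_d}{\del q_{m,a}}.
\end{equation}
\begin{enumerate}
\item $\Omega^\mu$ is a partial CohFT on $\bigoplus_{a\in\Z}H$. Its copairing is $\bez$ between the modes $a$ and $-a$.
\item $G=G_{\Omega^\mu}(T(q))$ is a potential of a solution $S$ of the noncommutative KP hierarchy. The corresponding solution $\varphi=-s_1$ of \eqref{nckp} is
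\begin{equation}\label{phi}
\varphi=\sum_{a\in\Z}Y^{a/2}\bigg(\frac{\mc{S}(\mu\del)}{\mc{S}(\mu a\del)}\frac{\del G}{\del q_{1,-a}}\bigg)Y^{a/2}.
\end{equation}
\item If $\ell=0$, then $S$ is the unique solution that restricts to the dressing operator of $\exp G_\Omega(T(q))$ when the times of non-zero mode vanish. On this locus, $\mc{S}(\mu\del)G=G_\Omega(T(q))$ up to a constant.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:numbers}. An explicit formula for the whole of $S$ is given in Definition~\ref{def:transform}.

\section{Noncommutative KP hierarchy for intersection numbers}

We first prove a version of the main theorem for arbitrary tau-functions, and then specialise it to generating functions of CohFTs.

\subsection{The Pixton transform of a tau-function}\label{sec:transform}

By a \emph{family} we mean a series $F=\sum_\beta F_\beta(t)Y^\beta\in\kk[Y^{\pm1}]\llbracket t_1,t_2,\dotsc\rrbracket$ such that $F(0)=0$ and $e^F$ is a tau-function. Here $Y$ is a commuting parameter.

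\begin{definition}\label{def:transform}
Consider connected graphs with an integer $\beta_v$ at each vertex and a label $(n,a)$ on each leg. Let $b_v$ be the sum of $\beta_v$ and the modes of the legs at $v$. To evaluate a graph, start from $\prod_vF_{\beta_v}(t^{(v)})$ and apply, at the relevant vertices, the operators attached to the following forms:
\[
t_{n,a}\,d(k^ne^{\mu ak})\ \text{ for a leg }(n,a),\qquad\mc{E}_{\mu w_e}\ \text{ for an edge }e.
\]
Then set all $t^{(v)}=0$, apply $\langle\,\cdot\,\rangle_{\Gamma,b}$, and divide by the number of automorphisms. Let $G$ be the sum over all graphs with at least one leg.

A \emph{rooted} graph of mode $a$ is a connected graph with one special vertex $*$, which has $b_*=-a$ and carries no legs, no loops and no factor of $F$. An edge at the root is oriented away from it, and acts at its other end through the form in $k'$
\begin{equation}\label{rootedge}
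-e^{\mu w_ek}e^{-\mu w_ek'}\frac{dk'}{k-k'},
\end{equation}
expanded in powers of $k'/k$. Let $W_a(k)=\sum_jW_{a,j}k^{-j}$ be $e^{-\mu ak}$ times the sum over rooted graphs of mode $a$; the root alone contributes $1$ to $W_0$. Put
\[
S=\sum_{a,j}\big(e^{-\mu\del/2}W_{a,j}\big)Y^a\del^{-j}.
\]
We call $(G,S)$ the \emph{Pixton transform} of $F$.
\end{definition}

Every coefficient is a finite sum: an ordinary edge costs a factor $\mu^2$, an edge at the root costs a factor $k^{-1}$, and each positive power of $k$ comes with a power of $\mu$. Moreover
\begin{equation}\label{legs}
\sum_{n\geq0}t_{n,a}\,d(k^ne^{\mu ak})=\sum_{n\geq1}q_{n,a}\,e^{\mu ak}k^{n-1}dk,
\end{equation}
so $G$ is a series in the $q_{n,a}$. At $\mu=0$ there are no ordinary edges, and \eqref{rootedge} is $d\log(1-k'/k)$. By Taylor's formula,
\begin{equation}\label{muzero}
\sum_aW_a(k)Y^a\Big|_{\mu=0}=\sigma_{e^F}\Big(\Big\{\sum_at_{n,a}Y^a\Big\};k\Big).
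\end{equation}

\begin{theorem}\label{transform}
Let $(G,S)$ be the Pixton transform of a family $F$.
\begin{enumerate}
\item $S$ is a solution of the noncommutative KP hierarchy, $G$ is a potential of $S$, and \eqref{phi} holds.
\item If $F$ does not depend on $Y$, then $S=S_{e^F}$ and $\mc{S}(\mu\del)G=F+\mathrm{const}$ when the times of non-zero mode vanish.
\item The map $F\mapsto S$ is a bijection from families to solutions of the noncommutative KP hierarchy.
\end{enumerate}
\end{theorem}

\begin{example}
We check \eqref{nckp} to first order in $\mu$ when the times of non-zero mode vanish. With $Y=e^y$, formula \eqref{phi} gives $\varphi=F_1-\frac\mu2F_{2y}+O(\mu^2)$, where subscripts are derivatives. Put $u=F_{11}$ and $v=F_{12}$. Differentiating the KP equation $3F_{22}-4F_{13}+F_{1111}+6u^2=0$ with respect to $t_2$ and $y$ shows that $f=F_{2y}$ satisfies
\[
3f_{22}-4f_{13}+f_{1111}+12(uf_1)_1=12(u_1v_y-u_yv_1).
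\]
So the first four terms of \eqref{nckp} add up to $6\mu(u_yv_1-u_1v_y)+O(\mu^2)$. This is cancelled by the commutator term.
\end{example}

\subsection{Sewing on a cyclic cover}

The following lemma is a form of the operator formalism for free fermions on the sphere \cite{KNTY88}; compare also \cite{ABDKS25}. Let $\zeta_1,\dotsc,\zeta_r$ be distinct points of the $\kappa$-plane, each with a local coordinate $k$ and a polynomial tau-function $\tau_i(t^{(i)})$. For $\kappa$ near $\zeta_i$ and $\kappa'$ near $\zeta_j$, with coordinates $k$ and $k'$, the function
\[
g_{ij}(k,k')=\log(\kappa-\kappa')-\delta_{ij}\log(k-k')
\]
is regular. For a collection $\xi$ of power series at the points $\zeta_i$, and a polynomial $P$ in the $t^{(i)}$, put
\[
\langle\xi\,|\,P\rangle=\exp\Big(\sum_i\del^{(i)}_{d\xi}+\frac12\sum_{i,j}\del^{(i,j)}_{dd'g_{ij}}\Big)P\,\Big|_{t=0},\qquad\tilde\tau(\xi)=\Big\langle\xi\,\Big|\,\prod_j\tau_j\Big\rangle.
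\]
Then $\tilde\tau(\xi)$ is a polynomial in finitely many Taylor coefficients of $d\xi$. In particular, $\tilde\tau(\xi\pm\log(\kappa-\cdot))$ is a rational function of $\kappa$, with poles only at the $\zeta_i$ and with value $\tilde\tau(\xi)$ at infinity.

\begin{lemma}\label{sewing}
For each $i$, and all $\xi$, $\xi'$ and $t'$,
\begin{align}
\Res_{\kappa=\zeta_i}\ e^{\xi(\kappa)}\,\tilde\tau\big(\xi+\log(\kappa-\cdot)\big)\Big(\frac{d\kappa}{dk}\Big)^{1/2}X^-(k)\tau_i(t')\,dk&=0,\label{local}\\
\Res_{\kappa=\zeta_i}\ e^{\xi(\kappa)-\xi'(\kappa)}\,\tilde\tau\big(\xi+\log(\kappa-\cdot)\big)\,\tilde\tau\big(\xi'-\log(\kappa-\cdot)\big)\,d\kappa&=0.\label{global}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma$ be the collection $(g_{ij}(0,\cdot))_j$. Moving $e^{\pm\sum t^{(i)}_nk^n}$ to the left of $\del^{(i)}_{dh}$ adds $\pm(h(k)-h(0))$ to that operator. The shift of times in $X^\pm(k)$ is the exponential of the derivation attached to $\pm d\log(k-\cdot)$. Therefore, with $X^\pm$ acting on $t^{(i)}$,
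\[
\Big\langle\xi\pm\gamma\,\Big|\,X^\pm(k)\prod_j\tau_j\Big\rangle=e^{\pm(\xi(\kappa)-\xi(\zeta_i))}\,e^{\frac12g_{ii}(k,k)-\frac12g_{ii}(0,0)}\,\tilde\tau\big(\xi\pm\log(\kappa-\cdot)\big).
\]
Here $e^{g_{ii}(k,k)}=d\kappa/dk$. Multiply the Hirota identity for $\tau_i$ by the remaining $\tau_j$. Applying $\langle\xi+\gamma|$ in the unprimed variables gives \eqref{local}. Doing the same with $\langle\xi'-\gamma|$ in the primed variables gives \eqref{global}.
\end{proof}

We apply this to the cover $\kappa^r=1+\nu k$, where $\nu=r\mu$. Put
\[
\chi(k)=(1+\nu k)^{1/r}=\exp\Big(\mu\sum_{n\geq1}(-\nu)^{n-1}\frac{k^n}{n}\Big),\qquad\delta=\sum_{n\geq1}\frac{(-\nu)^{n-1}}{n}\frac{\del}{\del t_{n,0}}.
\]
At each order in $\mu$ both are polynomial in $r$, and at $r=0$ they become $e^{\mu k}$ and $\del$.

Let $\mc{D}_r$ be the algebra of series $\sum f_{a,j}Y^aK^j$, with $j$ bounded above, in which $Y$ and $K$ commute and
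\[
Yf=(e^{\mu\delta}f)Y,\qquad Kf=(e^{\nu\delta}f)K+\frac{e^{\nu\delta}-1}{\nu}f.
\]
Its structure constants are polynomial in $r$ at each order in $\mu$. At $r=0$ it is the algebra of pseudo-differential operators over $\mc{A}$, with $K=\del$. We define the subscript $-$ and $\res$ on $\mc{D}_r$ using $K$ in place of $\del$.

Define $W^r_a$ as in Definition~\ref{def:transform}, with two changes: replace $e^{\mu k}$ and $e^{\mu k'}$ by $\chi(k)$ and $\chi(k')$ throughout, using the first expression in \eqref{edge}, and replace $\langle\,\cdot\,\rangle$ by $\langle\,\cdot\,\rangle^r$. Put $S_r=\sum W^r_{a,j}Y^aK^{-j}$. Let $G_r^{n,a}$ be the similarly modified sum over unrooted graphs with one extra leg, of mode $-a$, carrying $d(k^n\chi^{r-a})$.

\begin{proposition}\label{cover}
Suppose that the hook coefficients of $e^F$ are $c_\lambda=\sum_{b\geq0}c_{\lambda,b}Y^b$, with finitely many independent formal variables $c_{\lambda,b}$ in total. Give $c_{\lambda,b}$ mode $b$, set the times of negative mode to zero, and let $0\leq a<r$ be integers. Modulo monomials of total mode at least $r$, we have $S_r=1+O(K^{-1})$. Moreover:
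\begin{enumerate}
\item In total modes less than $r-a$, we have $\del S_r/\del t_{n,a}=-(S_rY^aK^nS_r^{-1})_-S_r$.
\item In total mode $a$, with $e^{\nu\delta}$ acting on coefficients,
\[
\frac{e^{\mu\delta}-1}{\mu}\,G_r^{n,a}=\res\big(S_rY^{-a}K^n\,e^{\nu\delta}(S_r^{-1})\big).
\]
\item If all variables of positive mode vanish, then $W^r_0(k)=\sigma_{e^F}(\hat t;k)$, where $\sum\hat t_nk^n=\sum t_nk^n+\frac{1-r}{2}\log\chi(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficient in $F$ of a monomial in the $c_{\lambda,b}$ is a polynomial in $t$, and $F$ vanishes at $c=0$. So each Taylor coefficient below involves finitely many graphs and is a polynomial in $\mu$. We may therefore treat $\mu$ as a non-zero complex number.

Let $\zeta=e^{2\pi\mathrm{i}/r}$. We use Lemma~\ref{sewing} at the points $\zeta^i$, with local coordinate $k=(\kappa^r-1)/\nu$ and with $\tau_i=e^F|_{Y=\zeta^i}$. Near $\zeta^i$ we have $\kappa=\zeta^i\chi(k)$. By \eqref{global} and the residue theorem, the series $\tilde\tau(\sum_m\tilde t_m\kappa^m+p\log\kappa)$ satisfy the hypothesis of Theorem~\ref{discrete} in the times $\tilde t$. They are invertible, as they equal $1$ at $c=0$. We evaluate at
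\[
\xi=\sum_{n,a}t_{n,a}k^n\kappa^a,
\]
which is linear in the times, with coefficients polynomial in $\kappa$. Since $d\log\kappa=d\log\chi(k)$ near every $\zeta^i$, the shift $p\mapsto p+1$ acts on functions of $\xi$ as $e^{\mu\delta}$.

\emph{The graph sums.} From $\kappa^r-\kappa'^r=\nu(k-k')$ we get
\begin{equation}\label{cauchy}
d'\log(\kappa-\kappa')=-\frac1r\sum_{w=0}^{r-1}\Big(\frac{\kappa}{\kappa'}\Big)^w\frac{dk'}{k-k'}.
\end{equation}
As $\delta_{ij}=\frac1r\sum_w\zeta^{(i-j)w}$, it follows that
\[
dd'g_{ij}=-\frac1r\sum_{w=0}^{r-1}\zeta^{(i-j)w}\,\frac{\del}{\del k}\bigg(\frac{\chi(k)^w\chi(k')^{-w}-1}{k-k'}\bigg)dk\otimes dk'.
\]
By Wick's theorem, $\log\tilde\tau(\xi)$ is a sum over connected graphs whose vertices carry a sheet $i$ and the series $\log\tau_i=\sum_\beta F_\beta\zeta^{i\beta}$. Summing over the sheet at a vertex imposes the weighting condition there and gives a factor $r$. Each edge gives a factor $1/r$, so the total power is $r^{1-h^1(\Gamma)}$. Thus, in mode $a$, the derivative of $\log\tilde\tau$ in the direction $\kappa^{r-a}k^n$ is $rG_r^{n,a}$.

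Likewise, the symbol $\tilde\tau(\xi+\log(\kappa-\cdot))/\tilde\tau(\xi)$ is a sum over graphs in which every component has a leg carrying \eqref{cauchy}. Joining these legs at a root gives a rooted graph, with total power $r^{-h^1(\Gamma)}$. In mode $m<r$, the sum $|w|$ of the weights at the root is congruent to $m$ modulo $r$. Hence $\kappa^{|w|}=\kappa^m\chi(k)^{|w|-m}$, and the part of the symbol of mode $m$ is $\kappa^mW^r_m(k)$. The symbol equals $1$ at infinity, so $W^r_m=\delta_{m,0}+O(k^{-1})$.

\emph{The equations.} Let $\pi$ be the homomorphism from $\mc{D}_r$ to series in $Z^{-1}$ given by $Y\mapsto Z$ and $K\mapsto(Z^r-1)/\nu$. We have just shown that $\pi(S_r)=\tilde S$ in modes less than $r$. For $0\leq m<r$, the image of $Y^mK^j$ is a polynomial in $Z$ if $j\geq0$, and contains only negative powers of $Z$ if $j<0$. So on series in these monomials, $\pi$ is injective and commutes with taking the negative part. The part of mode $m$ of the equation in (1) involves only $Y^{m+a}$. Therefore (1) follows from the first equation of Theorem~\ref{discrete}.

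For (2), apply the second equation of Theorem~\ref{discrete} to the polynomial $\kappa^{r-a}k^n$, which has no constant term. In mode $a$ it reads
\[
(e^{\mu\delta}-1)\,rG_r^{n,a}=[Z^0]\ \pi\big(S_rY^{-a}K^n\,e^{\nu\delta}(S_r^{-1})\big)Z^r.
\]
In this mode the argument of $\pi$ involves only $Y^0$, and $[Z^0]\,\pi(K^j)Z^r=\nu\delta_{j,-1}$. Dividing by $\nu=r\mu$ gives (2).

For (3), put $\tau=e^F$. Near $\kappa=1$ we have $d\kappa/dk=\mu\chi^{1-r}$. So \eqref{local} says that
\[
\Res_{k=0}e^{\sum\hat t_nk^n}W^r_0(k)\,X^-(k)\tau(t')\,dk=0
\]
for all $t'$. By the Hirota identity, the same holds with $\sigma_\tau(\hat t;k)$ in place of $W^r_0$. Suppose the difference of these two series is $fk^{-j}+O(k^{-j-1})$ with $j\geq1$. Differentiating $j-1$ times in $t'_1$ and setting $t'=\hat t$ gives $f\,\tau(\hat t)=0$, so $f=0$. Hence the two series agree.
\end{proof}

\subsection{The specialisation \texorpdfstring{$r=0$}{r=0}}\label{sec:limit}

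\begin{proof}[Proof of Theorem~\ref{transform}]
\emph{The hierarchy.} We first prove that $S=1+O(\del^{-1})$, and that \eqref{ncsato} and \eqref{nctau} hold. Each coefficient of these identities is a polynomial in finitely many Taylor coefficients of $F$. By Theorem~\ref{sato}(1), we may assume that $c_\lambda=\sum_{b\in\Z}c_{\lambda,b}Y^b$, with finitely many independent variables $c_{\lambda,b}$, and work over $\C\llbracket\mu\rrbracket$.

Differentiate one of the identities with respect to variables $t_{n_i,a_i}$ or $c_{\lambda_i,a_i}$, for $i=1,\dotsc,l$. Set all variables to zero, and extract the coefficient of a power of $\mu$ and of $\del$. In \eqref{ncsato} only $Y^{a+\sum a_i}$ occurs. In \eqref{nctau} both sides vanish unless $a=-\sum a_i$, which we then assume.

We claim that the resulting numbers are polynomials in $a_1,\dotsc,a_l$, and in $a$ in the case of \eqref{ncsato}. A derivative in $c_{\lambda,b}$ acts in the graph sums as a leg of mode $b$ carrying $\del/\del c_\lambda$. So the derivatives of $G$ and $W$ at the origin are finite sums over graphs with $l$ labelled legs, in which $b_v$ is the sum of the modes at $v$. They are polynomial in the modes by Lemma~\ref{poly}. Products in $\mc{A}$ only introduce operators $e^{\mu m\del}$, where $m$ is a sum of modes, and this proves the claim.

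It is therefore enough to treat the case in which the $a_i$, and $a$ in \eqref{ncsato}, are non-negative. Then Proposition~\ref{cover} applies for all large $r$. The coefficients we extract from it are polynomials in $r$ for large $r$, so the identities persist at $r=0$. There $S_r$ becomes $e^{\mu\del/2}(S)$, and $G_r^{n,a}$ becomes $\del G/\del t_{n,-a}$. Since
\[
\frac{e^{\mu\del}-1}{\mu}=e^{\mu\del/2}\,\mc{S}(\mu\del)\,\del,
\]
applying $e^{-\mu\del/2}$ to all coefficients gives \eqref{ncsato} and \eqref{nctau}. Similarly, in Proposition~\ref{cover}(3) we get $\hat t=(t_1+\mu/2,t_2,\dotsc)$ at $r=0$. This proves $S=S_{e^F}$ in part (2).

\emph{The formula for $\varphi$.} Write $-s_1=\sum_aY^{a/2}\varphi^aY^{a/2}$. For $a\neq0$ we have $\del G/\del t_{0,-a}=-\mu a\,\del G/\del q_{1,-a}$, and
\[
\res(SY^{-a}S^{-1})=[Y^0]\,[s_1,Y^{-a}]=-\mu a\,\mc{S}(\mu a\del)\,\del\varphi^a.
\]
For $a=0$ we use $\res(S\del S^{-1})=\del\varphi^0$. Over $\C\llbracket\mu\rrbracket$ we can divide by $\mu a$. So in both cases \eqref{nctau} shows that
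\begin{equation}\label{defect}
\mc{S}(\mu\del)\frac{\del G}{\del q_{1,-a}}-\mc{S}(\mu a\del)\varphi^a
\end{equation}
is annihilated by $\del$.

To see that it vanishes, parametrise families as in Theorem~\ref{sato}(2), by the series
\[
\gamma=1+\sum\gamma_{j,s,b}\,Y^bk^{-j}\,t_1^s/s!.
\]
We may take the $\gamma_{j,s,b}$ to be independent variables, with $b$ in an arbitrary finite range. Each coefficient of \eqref{defect} is a polynomial in them. Translating $F$ in $t_1$, and discarding its constant term, translates $\gamma$, $G$ and $S$ in $t_1$. Hence these polynomials are annihilated by the derivation $\gamma_{j,s,b}\mapsto\gamma_{j,s+1,b}$, so they are constant. They vanish for $F=0$, which proves \eqref{phi}.

In part (2), equation \eqref{nctau} and $\res(S_{e^F}\del^nS_{e^F}^{-1})=\del\,\del F/\del t_n$ show that $\del$ annihilates $\frac{\del}{\del t_n}(\mc{S}(\mu\del)G-F)$. The same argument, with only $b=0$, shows that this derivative vanishes.

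\emph{Bijectivity.} Equations \eqref{ncsato} determine a solution from its restriction to the $t_{1,0}$-axis. By \eqref{muzero}, the restriction of $S$ has the form $\gamma+\mu\Theta(\gamma)$, where $\Theta$ is coefficientwise polynomial and so preserves congruences modulo powers of $\mu$. As $\mu$ is nilpotent, the equation $\gamma+\mu\Theta(\gamma)=\gamma'$ has a unique solution for each $\gamma'=1+O(k^{-1})$, found by iteration. This proves (3).
\end{proof}

\subsection{Noncommutative KP for intersection numbers}\label{sec:numbers}

It remains to interpret the Pixton transform of $G_\Omega(T(q))$. Define
\[
\xi^j_{0,\alpha}=\xi^j,\qquad\xi^j_{d+1,\alpha}=\frac{(\del_k-\alpha)\xi^j_{d,\alpha}}{x'}-\text{(its value at $z=0$)}.
\]
This value is finite because $1/x'=O(k)$, and all these functions have poles only in $R$. We have
\[
\frac1{x'}(\del_k-\alpha)=\Big(\sum_l\mc{T}_lz^l\Big)\big(z\del_z+\alpha z^{-1}\big),
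\]
so \eqref{ncTq} says that $T^{j,a}_d=\sum_nq_{n,a}[z^n]\xi^j_{d,\mu a}$.

\begin{lemma}\label{iota}
Let $f$ be a rational function and $\theta$ a rational one-form, both regular at $R$. Then:
\begin{enumerate}
\item $\iota(f\,dx)=-\psi\,\iota(df)$;
\item $\iota(H)\subset V$, and $(\iota\otimes\iota)\bez=\eta^\dagger$;
\item $\eta^\dagger-(\psi+\psi')(\iota\otimes\iota)\mc{E}_\alpha=(\iota\otimes\iota)\big(e^{\alpha k}e^{-\alpha k'}\bez\big)$;
\item $\iota(e^{\alpha k}\theta)=\sum_{j,d}\big(\Res_R\xi^j_{d,\alpha}\theta\big)\,\psi^d\,\iota(e^{\alpha k}\omega_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\xi^j_0f\,dx$ is regular at $R$, and $\Res_R\xi^j_{d+1}f\,dx=\Res_Rf\,d\xi^j_d=-\Res_R\xi^j_d\,df$.

(2) For $\omega\in H$, the function $\omega/dx$ is bounded at $k=\infty$ and has poles only in $R$. So $\xi^j_{d+1}\omega=(\omega/dx)\,d\xi^j_d$ has no poles outside $R$, and its residues sum to zero. This gives $\iota(H)\subset V$. For $\tilde\xi\in V^*$, the product $x'\tilde\xi$ is regular at $R$, and therefore
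\[
\Res_{k'\in R}\tilde\xi(k')\,\frac{x'(k)-x'(k')}{k-k'}\,dk'=x'(k)\,\tilde\xi(k).
\]
Pairing with $-\xi(k)\,dk$ gives $\eta^\dagger(\xi,\tilde\xi)$.

(3) Put $C=(e^{\alpha(k-k')}-1)/(k-k')$. Then $\mc{E}_\alpha=-\del_kC\,dk\otimes dk'=\del_{k'}C\,dk\otimes dk'$. Applying (1) in each variable,
\[
(\psi+\psi')(\iota\otimes\iota)\mc{E}_\alpha=(\iota\otimes\iota)\big(C\,(x'(k)-x'(k'))\,dk\otimes dk'\big)=(\iota\otimes\iota)\big((1-e^{\alpha(k-k')})\bez\big).
\]
Now use (2).

(4) Write $\theta=\omega+f\,dx$, where $\omega=\sum_j(\Res_R\xi^j\theta)\,\omega_j$ and $f$ is regular at $R$. Put $\theta'=-(\del_k+\alpha)f\,dk$. By (1),
\[
\iota(e^{\alpha k}\theta)=\iota(e^{\alpha k}\omega)+\psi\,\iota(e^{\alpha k}\theta').
\]
Integration by parts gives
\[
\Res_R\xi^j_{d,\alpha}\theta'=\Res_R\frac{(\del_k-\alpha)\xi^j_{d,\alpha}}{x'}\,(\theta-\omega)=\Res_R\xi^j_{d+1,\alpha}\theta.
\]
In the last step, the term with $\omega$ drops out because it has poles only in $R$ and is $O(k^{-2})\,dk$ at infinity. The formula follows by induction on the power of $\psi$.
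\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Equivariance is clear. For the splitting property we argue as for the Givental action \cite{PPZ15}. Pull $\Omega^\mu_{g,n}$ back along the separating gluing map whose first component has genus $g_1$ and markings $I$. By the excess intersection formula \cite[Appendix A]{GP03}, the result is a sum over pairs of stable graphs $\Gamma_1,\Gamma_2$ joined by a bridge, and each pair arises in two ways. If the bridge is an edge of the original graph $\Gamma$, it carries $-(\psi+\psi')(\iota\otimes\iota)\mc{E}_{\mu w}$. If it comes from splitting a vertex of $\Gamma$, it carries $\eta^\dagger$.

Put $a=\ell(2g_1-1+|I|)-\sum_{i\in I}a_i$. In both cases, weightings of $\Gamma$ correspond to pairs of weightings of $\Gamma_1$ and $\Gamma_2$, with new legs of modes $a$ and $-a$, and $h^1$ is additive. Orient the bridge away from $\Gamma_1$. For large $r$ its weight is $a$ or $a+r$, which becomes $a$ at $r=0$. By Lemma~\ref{iota}(3), the two contributions add up to $(\iota\otimes\iota)(e^{\mu ak}e^{-\mu ak'}\bez)$. This is the insertion of $\bez$ in modes $a$ and $-a$.

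(2) Let $F$ be $G_\Omega(T(q))$, with $T(q)$ as in \eqref{Tq} and with $\hbar$ replaced by $\hbar Y^{-\ell}$. It is a family, because $\Omega$ is KP integrable. Since $[z^n]\xi^j_d=\Res_R\xi^j_d\,k^{n-1}dk$, we have, for polynomial forms $\theta_i$,
\[
\del_{\theta_1}\dotsm\del_{\theta_n}F\big|_{t=0}=\sum_g(\hbar Y^{-\ell})^{2g-2+n}\int_{\Mgn}\Omega_{g,n}\big(\iota(\theta_1)\otimes\dotsb\otimes\iota(\theta_n)\big).
\]
The quantity $2g-2+n$ is additive over the vertices of a stable graph. So the series $G$ in the Pixton transform of $F$ is the integral of the graph sum in Definition~\ref{twist}, with $\iota$ of the form \eqref{legs} at each leg of mode $a$. By Lemma~\ref{iota}(4), this insertion is $\sum_{j,d}T^{j,a}_d\psi^d\,\iota(e^{\mu ak}\omega_j)$. Hence $G=G_{\Omega^\mu}(T(q))$, and Theorem~\ref{transform}(1) applies.

(3) For $\ell=0$ the family $F$ does not depend on $Y$. The statement follows from Theorem~\ref{transform}(2), as a solution is determined by its restriction to the $t_{1,0}$-axis.
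\end{proof}

\subsection{The cases of Witten's class and Pixton's class}\label{sec:witten}

Take $x=-k^m/m$ with $m\geq2$, and $\xi^j=k^{-j-1}$ for $0\leq j\leq m-2$. Then $\omega_j=k^jdk$, and
\[
\iota(k^{j+dm}dk)=\prod_{i=0}^{d-1}(j+1+im)\,e_j\psi^d,\qquad0\leq j\leq m-1,\quad e_{m-1}=0.
\]
Let $\Omega$ be Witten's $m$-spin class, multiplied by $(-m)^d$ in complex degree $d$. It is KP integrable: after rescaling $\hbar$ and the times, this is the theorem of Faber, Shadrin and Zvonkine \cite{FSZ10}.

\begin{corollary}\label{GD}
For this CohFT and every $\ell$, the operator $\mc{L}=S\del^mS^{-1}$ is a differential operator over $\mc{A}$. It satisfies the noncommutative Gelfand--Dickey equations $\del\mc{L}/\del t_n=[(\mc{L}^{n/m})_+,\mc{L}]$.
\end{corollary}

\begin{proof}
The family $F$ does not depend on $t_m$, so every graph with a leg $(m,0)$ vanishes. Hence $\del S/\del t_{m,0}=0$, and \eqref{ncsato} gives $\mc{L}_-=0$.
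\end{proof}

For $m=2$ we have $\iota(e^{\alpha k}dk)=e^{\alpha^2\psi/2}$, and \eqref{edge} gives
\[
(\iota\otimes\iota)\mc{E}_\alpha=\frac{1-e^{\alpha^2(\psi+\psi')/2}}{\psi+\psi'}.
\]
Since $w^2=-w\bar w+rw$, these are the leg and edge factors in Pixton's classes $P_g^{d,\ell}(a_1,\dotsc,a_n)$ of degree $d$ and twist $\ell$ \cite[Section 1.1]{JPPZ17}. The vertex factor is supplied by $\Omega=\exp(-\mu^2\ell^2\kappa_1/2)$. This CohFT is KP integrable, as its generating function is a translate of the Witten--Kontsevich series \cite{MZ00}. Theorem~\ref{main} and the proof of Corollary~\ref{GD} give the following.

\begin{corollary}
Let $\ell\in\Z$, and let $G(T^a_d)$ be the generating function of the classes $\sum_d(\mu^2/2)^dP_g^{d,\ell}$. Put $\del=\del/\del T^0_0$ and
\[
u=\sum_aY^{a/2}\bigg(\frac{\mc{S}(\mu\del)}{\mc{S}(\mu a\del)}\frac{\del^2G}{\del T^0_0\,\del T^{-a}_0}\bigg)Y^{a/2}.
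\]
Then $\del^2+2u$ satisfies the noncommutative KdV hierarchy in the times $t_{2d+1}=T^0_d/(2d+1)!!$.
\end{corollary}

The case $\ell=0$ is the conjecture of \cite{BR21b}.

\subsection{The case of triple Hodge integrals}\label{sec:hodge}

Take $B=(1+u_1k)(1+u_2k)$ and $dx=-k\,dk/B$. Then $N=1$, with $\xi=z$ and $\omega=dk/B$, and $\sum_l\mc{T}_lz^l=(z+u_1)(z+u_2)$. The CohFT
\[
\mathrm{TH}=\Lambda(-u_1u_2)\,\Lambda\big(u_1(u_2-u_1)\big)\,\Lambda\big(u_2(u_1-u_2)\big)
\]
is KP integrable by \cite{Ale21,Kra23}. The parameters $u,w$ of \cite{Kra23} correspond to $u_1=u\sqrt{w+1}$ and $u_2=u/\sqrt{w+1}$. The statement is polynomial in $u_1$ and $u_2$, so it holds for all their values.

Let $\mc{R}_\alpha(\psi)\in\C[\alpha]\llbracket\psi\rrbracket$ be the unique solution of
\begin{equation}\label{ode}
\del_\alpha\mc{R}_\alpha=\alpha\psi\,(1+u_1\del_\alpha)(1+u_2\del_\alpha)\mc{R}_\alpha,\qquad\mc{R}_0=1,
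\end{equation}
and write $\dot{\mc{R}}$ for its derivative in $\alpha$. With $b$ as in Definition~\ref{twist}, put
\[
\mc{P}_g(a_1,\dotsc,a_n)=\sum_\Gamma\frac{(\mathrm{gl}_\Gamma)_*}{|\Aut\Gamma|}\bigg\langle\prod_i\mc{R}_{\mu a_i}(\psi_i)\prod_e\frac{1-\mc{R}_{\mu w_e}(\psi)\mc{R}_{-\mu w_e}(\psi')+u_1u_2\dot{\mc{R}}_{\mu w_e}(\psi)\dot{\mc{R}}_{-\mu w_e}(\psi')}{\psi+\psi'}\bigg\rangle_{\Gamma,b}.
\]

\begin{corollary}
The generating function of the classes $\mathrm{TH}\cdot\mc{P}_g(a_1,\dotsc,a_n)$ is a potential of a solution of the noncommutative KP hierarchy, after the change of variables \eqref{ncTq} with $T_0^a=q_{1,a}$ and $\sum_l\mc{T}_lz^l=(z+u_1)(z+u_2)$.
\end{corollary}

\begin{proof}
We have $k\omega=-dx$ and $dk=B\omega$. By Lemma~\ref{iota}(1), the series $\iota(e^{\alpha k}\omega)$ therefore satisfies \eqref{ode}, so it equals $\mc{R}_\alpha$. Also $\bez=(1-u_1u_2kk')\,\omega\otimes\omega$, so Lemma~\ref{iota}(3) gives the edge factor of $\mc{P}_g$. The class $\mathrm{TH}$ pulls back along $\mathrm{gl}_\Gamma$ to the product of its values at the vertices. By the projection formula, $\mathrm{TH}^\mu((\omega,a_i)_i)=\mathrm{TH}\cdot\mc{P}_g(a_1,\dotsc,a_n)$, and Theorem~\ref{main} applies.
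\end{proof}

\begin{remark}\label{chiodo}
For $u_1=u$ and $u_2=0$ we obtain the single Hodge class $\Lambda(-u^2)$, on Kazarian's curve expanded at the double pole of $dx$. Equation \eqref{ode} then has the elementary solution
\[
\mc{R}_\alpha(\psi)=\exp\Big(\sum_{d\geq1}\frac{u^{d-1}\alpha^{d+1}\psi^d}{d+1}\Big).
\]
Let $\ell=0$, let $\mathbb{L}$ be the universal $r$-th root of $\mc{O}(-\sum a_ip_i)$, and let $\epsilon$ be the map from the space of roots to $\Mgn$. The Bernoulli polynomials satisfy $r^{d+1}B_{d+1}(w/r)=w^{d+1}+O(r)$. So Chiodo's formula \cite{Chi08}, expanded over graphs as in \cite{JPPZ17}, identifies $\mc{P}_g$ with the constant term in $r$ of
\[
r^{1-2g}\,\epsilon_*\exp\Big(-\sum_{d\geq1}d!\,u^{d-1}(r\mu)^{d+1}\,\mathrm{ch}_d(R^\bullet\pi_*\mathbb{L})\Big),
\]
where $\pi$ is the universal curve. At $u=0$ this is Pixton's class.
\end{remark}

\end{document}
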